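\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theon}{Theorem}
\newtheorem{corol}[theon]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bN{{\mathbb N}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cS{{\mathcal S}}
\def\Cr{\mathrm{Cr}}
\def\Aut{\mathrm{Aut}}
\def\SL{\mathsf{SL}}
\def\PGL{\mathsf{PGL}}

\begin{document}

\title{Elementary equivalence of Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify Cremona groups of rank at least two over fields of characteristic zero up to elementary equivalence. The complete invariants are the rank and the weak second-order theory of the field. In rank at least three, we construct a system of equations with a complex parameter that is solvable in the Cremona group exactly when the parameter is an algebraic number.
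\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $k$ be a field and $\Cr_n(k)$ the Cremona group of birational self-maps of $\bP^n_k$. Two groups are \emph{elementarily equivalent}, written $G\equiv G'$, if they satisfy the same first-order sentences. We study what these sentences reveal about $n$ and $k$ when $G=\Cr_n(k)$.

Questions of this type go back to Mal'cev \cite{Mal}. He proved that, in characteristic zero and for $r,s\ge 3$, one has $\PGL_r(k)\equiv\PGL_s(k')$ if and only if $r=s$ and $k\equiv k'$. The analogous problem has been solved for Chevalley groups \cite{Bun} and for diffeomorphism groups of closed manifolds \cite{KKN}.

For Cremona groups, the closest results concern abstract homomorphisms. D\'eserti determined the automorphisms of $\Cr_2(\bC)$ \cite{Des-aut}. Cantat proved that the groups $\Cr_n(\bC)$ are pairwise nonisomorphic \cite{Can}; see also \cite{Bea,RUS}. Actions of arithmetic groups were studied in \cite{Des-Z,CX}. These results leave open whether $\Cr_n(\bC)$ and $\Cr_n(\overline{\bQ})$ are elementarily equivalent, that is, whether the Lefschetz principle holds for Cremona groups. It does hold for $n=1$, and for every algebraic group over $\bQ$.

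The answer involves the \emph{weak second-order theory} of $k$, in which one may quantify over finite sequences of elements of $k$. This is the first-order theory of a structure $\cS(k)$, defined in Section~\ref{sect:back}.

\

We prove the following:

\begin{theon}
\label{theo:main}
Let $k$ be a field of characteristic zero, $k'$ an arbitrary field, $n\ge 2$ and $m\ge 1$. Then
$$
\Cr_n(k)\equiv\Cr_m(k')\quad\Longleftrightarrow\quad m=n\ \text{ and }\ \cS(k)\equiv\cS(k').
$$
If $k\subseteq k'$, then the inclusion $\Cr_n(k)\subseteq\Cr_n(k')$ is elementary if and only if the inclusion $\cS(k)\subseteq\cS(k')$ is elementary.
\end{theon}

\begin{corol}
\label{corol:fields}
Let $n\ge 2$, and let $k,k'$ be fields of characteristic zero.
\begin{enumerate}
\item If $k$ and $k'$ are algebraically closed, then $\Cr_n(k)\equiv\Cr_n(k')$ if and only if their transcendence degrees over $\bQ$ are equal or both infinite. In particular, $\Cr_n(\overline{\bQ})\not\equiv\Cr_n(\bC)$.
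\item If $k$ is finitely generated, there is a sentence that holds in $\Cr_n(k')$ if and only if $k'\simeq k$.
\item The theory of $\Cr_n(k)$ is undecidable. The theories of $\Cr_n(\bC)$ and of $(\bN,+,\cdot)$ are computably reducible to each other.
\end{enumerate}
\end{corol}

For $n\ge 3$, the Lefschetz principle already fails for systems of equations with a parameter. For $c\in k$, let $\alpha_c\in\Cr_n(k)$ be the translation of the last affine coordinate by $c$.

\begin{theon}
\label{theo:eq}
Let $n\ge 3$ and $r\ge 1$. There is a finite system of group equations $\Sigma_r(u_1,\dots,u_r;\mathbf z)$, with coefficients in $\Cr_n(\bQ)$, with the following property. For every field $k$ of characteristic zero and all $c_1,\dots,c_r\in k$, the system
$$
\Sigma_r(\alpha_{c_1},\dots,\alpha_{c_r};\mathbf z)
$$
has a solution $\mathbf z$ in $\Cr_n(k)$ if and only if $c_1,\dots,c_r$ are algebraically dependent over $\bQ$.
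\end{theon}

For $r=1$ we obtain a problem in birational geometry, defined over $\bQ$, that is solvable at every algebraic value of the parameter and at no other value. This contrasts with countable unions of special subvarieties such as the jumping locus of the Picard number, which always misses some $\overline{\bQ}$-point \cite{MP}. It also gives the exact quantifier complexity at which the ground field becomes visible.

\begin{corol}
\label{corol:AE}
Let $n\ge 3$, and let $k,k'$ be algebraically closed fields of characteristic zero. Then $\Cr_n(k)$ and $\Cr_n(k')$ satisfy the same existential sentences. They satisfy the same $\forall\exists$ sentences if and only if they are elementarily equivalent.
\end{corol}

The proofs have three steps. First, we write down finitely many relations whose nontrivial solutions in $\Cr_n(k)$ form a single conjugacy class. This step rests on the rigidity theorems of D\'eserti and Cantat--Xie, and on Xu's theorem on finite $p$-subgroups. Second, we recover the field $k(x_1,\dots,x_{n-1})$ from a centralizer. Third, we use the action of translations on this field to detect poles, and hence to define polynomials.

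We do not treat the case in which both fields have positive characteristic. We do not know whether Theorem~\ref{theo:eq} holds for $n=2$.

\

The paper is organized as follows. Section~\ref{sect:back} collects notation and the results that we quote. The three steps are carried out in Sections~\ref{sect:frames}, \ref{sect:field} and~\ref{sect:poly}. We prove Theorem~\ref{theo:main} and Corollary~\ref{corol:fields} in Section~\ref{sect:equiv}, and Theorem~\ref{theo:eq} and Corollary~\ref{corol:AE} in Section~\ref{sect:alg}.

Unless stated otherwise, $n\ge 2$ and $k$ has characteristic zero. The set $\bN$ contains $0$.

\section{Background}
\label{sect:back}

\subsection*{Coordinates}

We use homogeneous coordinates $X_0,\dots,X_n$ on $\bP^n$ and affine coordinates $x_i=X_i/X_0$. Put
$$
x=(x_1,\dots,x_{n-1}),\qquad y=x_n,\qquad t=x_1,\qquad K=k(x).
$$
Let $\Gamma=\SL_{n+1}(\bZ)$. For $0\le i\ne j\le n$, let $E_{ij}$ be the elementary transformation $X_i\mapsto X_i+X_j$. We use the same notation for its image in $\Cr_n(k)$, and write $\tau_i=E_{i0}$ for the translation $x_i\mapsto x_i+1$.

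The $E_{ij}$ are conjugate in $\Gamma$, and $\Gamma$ has a finite presentation on these generators \cite[\S10]{Mil}. The standard homomorphism $\Gamma\to\Cr_n(\bQ)$ is denoted by $\rho_0$. Its dual $\rho_0^\vee$ sends $E_{ij}$ to $E_{ji}^{-1}$.

\begin{lemm}
\label{lemm:cent}
Let $M\ge 1$. The centralizer of $\{\tau_1^M,\dots,\tau_n^M\}$ in $\Cr_n(k)$ is the group $U\simeq k^n$ of translations. The centralizer of the set of all $E_{ij}^M$ is trivial.
\end{lemm}

\begin{proof}
If $g=(g_1,\dots,g_n)$ commutes with all $\tau_j^M$, then each $g_i-x_i$ is invariant under a Zariski dense group of translations, so it is constant. For $i,j\ge 1$, translation by $(v_1,\dots,v_n)$ commutes with $E_{ij}^M$ only if $v_j=0$. Since $n\ge 2$, every $j$ occurs here.
\end{proof}

\subsection*{Finite subgroups}

A finitely generated subgroup of $\Cr_n(k)$ is defined over a finitely generated field, and so embeds into $\Cr_n(\bC)$. Thus the following holds over $k$.

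\begin{theo}
\label{theo:finite}
Let $p$ be a prime and $H\subset\Cr_n(k)$ a finite $p$-group.
\begin{enumerate}
\item If $p>n+1$, then $H$ is abelian \cite{Xu}.
\item If $H\simeq(\bZ/p)^r$, then $r\le 2n$ \cite{KZ}.
\end{enumerate}
\end{theo}

\subsection*{Arithmetic subgroups}

We use two classical properties of $\Gamma$, see \cite{BMS,Mar}:
\begin{itemize}
\item every normal subgroup of $\Gamma$ is central or has finite index;
\item every finite-dimensional complex representation of a finite index subgroup of $\Gamma$ agrees, on a smaller finite index subgroup, with an algebraic representation of $\SL_{n+1}$.
\end{itemize}
The next theorem is due to D\'eserti for $n=2$, and to Cantat and Xie for $n\ge 3$.

\begin{theo}[\cite{Des-Z,CX}]
\label{theo:CX}
Let $\Delta\subseteq\Gamma$ be a subgroup of finite index and $\rho\colon\Delta\to\Cr_n(\bC)$ an injective homomorphism. Then $\rho(\Delta)$ is conjugate in $\Cr_n(\bC)$ to a subgroup of $\PGL_{n+1}(\bC)$.
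\end{theo}

\subsection*{Weak second-order logic}

For any field $k$, let $\cS(k)$ be the structure with three sorts: the field $k$, the semiring $\bN$, and the set of finite sequences in $k$. It has a function giving the length of a sequence, and a function giving its $i$-th entry, which is $0$ if $i$ is out of range.

An \emph{interpretation} of one structure in another presents the first as a definable set modulo a definable equivalence relation, with definable operations. It yields a computable translation of formulas. We call an interpretation \emph{uniform} if its formulas do not depend on $k$, and the resulting identifications commute with extension of the field.

\begin{lemm}
\label{lemm:easy}
The group $\Cr_n(k)$ is uniformly interpretable in $\cS(k)$.
\end{lemm}

\begin{proof}
This is the usual coding, cf.\ \cite{Bau}. Fix a computable enumeration of the monomials in $n$ variables, so that a sequence represents a polynomial. With a pairing function on $\bN$, a single sequence also represents a finite family of polynomials. An operation given by a finite recursion is definable, since one can assert the existence of the sequence of its intermediate values. Hence addition, multiplication, evaluation and substitution of polynomials are definable.

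Represent a rational map $\bA^n\dashrightarrow\bA^n$ as $(F_1/F_0,\dots,F_n/F_0)$ with $F_0\ne 0$. Equality is tested by cross multiplication. The composite $g\circ f$ is computed by substituting and clearing denominators. It is defined if the resulting denominator is nonzero, which is automatic when $f$ is dominant. Finally, $f$ is birational if and only if $g\circ f$ is defined and is the identity for some $g$.
\end{proof}

\section{Rigidity of frames}
\label{sect:frames}

Put $N=(n+1)!$, and let
$$
\lambda_0=\lambda_n=1,\qquad \lambda_1=\dots=\lambda_{n-1}=N.
$$
An \emph{$n$-frame} in a group is a tuple of elements $\big((e_{ij})_{0\le i\ne j\le n},d,w\big)$ such that
\begin{itemize}
\item[\bf(F1)] the $e_{ij}$ satisfy the defining relations of $\Gamma$, and $e_{n1}\ne 1$;
\item[\bf(F2)] $d\,e_{ij}^N\,d^{-1}=e_{ij}^{N\lambda_i/\lambda_j}$ for all $i\ne j$;
\item[\bf(F3)] $w$ commutes with $d$, with $e_{i0}$ for $0<i<n$, and with $(e_{1n}e_{n1}^{-1}e_{1n})^2$;
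\item[\bf(F4)] $w^2=(w\,e_{n0})^3=1$.
\end{itemize}
The exponents in {\bf(F2)} are integers. Thus being an $n$-frame is a quantifier-free condition.

The \emph{standard frame} in $\Cr_n(\bQ)$ consists of the $E_{ij}$ and the maps
$$
d_0\colon(x,y)\mapsto(Nx,y),\qquad w_0\colon(x,y)\mapsto(x,-1/y).
$$
To check the relations, note that $d_0=\mathrm{diag}(\lambda_0,\dots,\lambda_n)$, and that $(E_{1n}E_{n1}^{-1}E_{1n})^2$ changes the signs of $x_1$ and $y$.

\begin{prop}
\label{prop:frame}
Every $n$-frame in $\Cr_n(k)$ is conjugate in $\Cr_n(k)$ to the standard frame. In particular, its centralizer is trivial.
\end{prop}

\begin{proof}
Let $\rho\colon\Gamma\to\Cr_n(k)$ be the homomorphism sending $E_{ij}$ to $e_{ij}$.

\

\noindent
\emph{Step 1. The element $e_{n1}$ has infinite order.}
Suppose that it has finite order $s>1$. By {\bf(F2)}, it is conjugate to its $N$-th power, so $s$ is prime to $N$. Hence $s$ has a prime divisor $p>n+1$.

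The commutator of $e_{n0}$ and $e_{01}$ is $e_{n1}$, and it commutes with both. So $H=\langle e_{n0},e_{01}\rangle$ is nilpotent. Its generators are conjugate to $e_{n1}$ and have finite order, so $H$ is finite. It is the product of its Sylow subgroups, and $p$ divides the order of $[H,H]$. Thus its Sylow $p$-subgroup is nonabelian, contrary to Theorem~\ref{theo:finite}(1).

\

\noindent
\emph{Step 2. The homomorphism $\rho$ is conjugate over $k$ to $\rho_0$ or $\rho_0^\vee$.}
Choose a finitely generated field $k_0\subseteq k$ over which $\rho$ is defined, and embed $k_0$ into $\bC$. By Step~1, the kernel of $\rho$ has infinite index, so it is central. Hence $\rho$ is injective on a torsion-free subgroup $\Delta$ of finite index. By Theorem~\ref{theo:CX}, there is $\varphi\in\Cr_n(\bC)$ with
$$
\varphi\rho(\Delta)\varphi^{-1}\subset\PGL_{n+1}(\bC).
$$
Embed $\PGL_{n+1}$ as a linear group. After shrinking $\Delta$, the map $\varphi\rho\varphi^{-1}|_\Delta$ extends to an algebraic representation of $\SL_{n+1}$. This representation is nontrivial, and it takes values in $\PGL_{n+1}$ because $\Delta$ is Zariski dense. After changing $\varphi$ by a projective transformation, we may therefore assume that $\varphi\rho\varphi^{-1}$ agrees on $\Delta$ with $\rho_1\in\{\rho_0,\rho_0^\vee\}$. We may also assume that $\Delta$ is normal in $\Gamma$.

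For $\gamma\in\Gamma$, the element $\rho_1(\gamma)^{-1}\varphi\rho(\gamma)\varphi^{-1}$ centralizes $\rho_1(\Delta)$. It is trivial by Lemma~\ref{lemm:cent}. Thus $\varphi\rho\varphi^{-1}=\rho_1$ on all of $\Gamma$, and by the same lemma this equation determines $\varphi$. Both $\rho$ and $\rho_1$ are defined over $k_0$. It follows that $\varphi$ is fixed by $\Aut(\bC/k_0)$, so $\varphi\in\Cr_n(k_0)$.

From now on, we assume that $\rho=\rho_1$.

\

\noindent
\emph{Step 3. The case $\rho=\rho_0^\vee$ does not occur.}
In this case $d_0^{-1}$ satisfies {\bf(F2)}. By Lemma~\ref{lemm:cent}, the solution of {\bf(F2)} is unique, so $d=d_0^{-1}$. Use the affine coordinates
$$
u=X_0/X_1,\qquad v=X_n/X_1,\qquad z_i=X_i/X_1\quad(1<i<n),
$$
and put $z_1=1$. For $0<i<n$, the map $e_{i0}$ is $u\mapsto u-z_i$. The map $e_{n0}$ is $u\mapsto u-v$, and $d$ is $(u,v,z)\mapsto(Nu,Nv,z)$.

Write $w=(w_u,w_v,w_z)$. Since $w$ commutes with $e_{10}$, the functions $w_u-u$, $w_v$ and $w_{z_i}$ do not depend on $u$. Commuting with $e_{i0}$ then gives $w_{z_i}=z_i$. Commuting with $d$ shows that $(w_u-u)/v$ and $w_v/v$ do not depend on $v$. Therefore
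$$
w\colon(u,v,z)\mapsto\big(u+b(z)v,\ a(z)v,\ z\big).
$$
By {\bf(F4)},we have $a^2=a^3=1$, so $a=1$. Then $w^2=1$ forces $w=1$, and hence $e_{n0}^3=1$. This is a contradiction.

\

\noindent
\emph{Step 4. The case $\rho=\rho_0$.}
As above, $d=d_0$. Since $w$ commutes with $\tau_1,\dots,\tau_{n-1}$, it has the form $(x+h(y),\psi(y))$. Commuting with $d_0$ gives $Nh=h$, so $h=0$ and $\psi\in\PGL_2(k)$.

The map $\psi$ does not fix $\infty$. Otherwise it would be affine, and the argument at the end of Step~3 would apply. Since $\psi$ commutes with $y\mapsto-y$, we get $\psi(\infty)=0$. As $\psi$ is an involution, $\psi(y)=c/y$ for some $c\in k^\times$. Finally, $y\mapsto c/(y+1)$ has order $3$ only for $c=-1$. Thus $w=w_0$.
\end{proof}

\section{Recovering the function field}
\label{sect:field}

In this section and the next, the elements of the standard frame are used as constants. A subset of $\Cr_n(k)^r$ is \emph{Diophantine} if it is a projection of the solution set of a finite system of group equations with these constants. Diophantine conditions are closed under conjunction and existential quantification. All formulas below are independent of $k$.

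For $a\in K$, put
$$
\alpha_a\colon(x,y)\mapsto(x,y+a(x)).
$$
Thus $\alpha_1=\tau_n$, $\alpha_{x_j}=E_{nj}$ and $\alpha_a\alpha_b=\alpha_{a+b}$. We identify $K$ with the subgroup $\{\alpha_a\}\subset\Cr_n(k)$.

\begin{lemm}
\label{lemm:K}
The subgroup $K$ is the centralizer of $\{E_{n0},\dots,E_{n,n-1}\}$.
\end{lemm}

\begin{proof}
A map commuting with $E_{n0}=\tau_n$ has the form $(\phi(x),y+a(x))$. For $0<j<n$, it commutes with $E_{nj}$ if and only if $\phi_j=x_j$.
\end{proof}

\begin{prop}
\label{prop:mult}
The relation $ab=c$ on $K$ is Diophantine.
\end{prop}

\begin{proof}
We first treat the relation $ab=1$. View $\alpha_a$ and $w_0$ as elements of $\PGL_2(K)$, acting on the coordinate $y$. The element $g=\alpha_aw_0\alpha_bw_0$ sends $\infty$ to $a-1/b$, which is $\infty$ when $b=0$. Two nontrivial unipotent elements of $\PGL_2(K)$ commute if and only if they have the same fixed point. The fixed points of $g\tau_ng^{-1}$ and $w_0\tau_nw_0$ are $g(\infty)$ and $0$. Hence
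$$
ab=1\quad\Longleftrightarrow\quad\big[g\tau_ng^{-1},\,w_0\tau_nw_0\big]=1.
$$

Next, we use the special case
$$
\big(a^{-1}+(1-a)^{-1}\big)^{-1}=a-a^2
$$
of Hua's identity. It shows that $\{(a,a^2):a\ne 0,1\}$ is Diophantine.

Finally, $ab=c$ if and only if there is $h\in K$ such that
$$
(a+b+h)^2-(a+h)^2-(b+h)^2+h^2=2c,
$$
and none of the four squared elements equals $0$ or $1$. Indeed, the left side is $2ab$, and only finitely many values of $h$ are excluded.
\end{proof}

In particular, the condition $a\ne0$ is Diophantine. Conjugation provides substitutions: if $\gamma=(\phi(x),y+c)$ with $c\in k$, then
\begin{equation}
\label{eqn:conj}
\gamma^{-1}\alpha_a\gamma=\alpha_{a\circ\phi}.
\end{equation}
This has the following consequences:
\begin{itemize}
\item $k$ is the centralizer of $\tau_1,\dots,\tau_{n-1}$ in $K$;
\item $k(t)$ is the centralizer of $\tau_2,\dots,\tau_{n-1}$ in $K$;
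\item the substitution $t\mapsto t+1$ is conjugation by $\tau_1$;
\item for $n\ge 3$, the substitution $t\mapsto t+x_2$ is conjugation by $E_{12}$.
\end{itemize}
All these subfields and operations are therefore Diophantine.

\section{Polynomials and finite sequences}
\label{sect:poly}

To detect poles, we use a standard observation from the theory of rational summation, cf.\ \cite{Abr}.

\begin{lemm}
\label{lemm:poles}
Let $F$ be a field of characteristic zero and $c\in F^\times$. For $g\in F(t)$, put $D_cg=g(t+c)-g(t)$.
\begin{enumerate}
\item Every polynomial in $F[t]$ is of the form $D_cg$.
\item If $a\in\overline F$ is a pole of $D_cg$, then $D_cg$ has at least two poles in $a+c\bZ$.
\end{enumerate}
\end{lemm}

\begin{proof}
The operator $D_c$ lowers the degree of a nonconstant polynomial by exactly one, which gives (1). In (2), the function $g$ has a pole in $a+c\bZ$. Let $i$ and $j$ be the least and the greatest integers $l$ such that $a+lc$ is a pole of $g$. Then $a+(i-1)c$ and $a+jc$ are distinct poles of $D_cg$.
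\end{proof}

\begin{prop}
\label{prop:poly}
The subring $k[t]\subset K$ is definable. If $n\ge 3$, it is Diophantine.
\end{prop}

\begin{proof}
Let $f\in k(t)$. We claim that $f\in k[t]$ if and only if, for every $c\in k^\times$, there is $g\in k(t)$ with $f=D_cg$. One implication is Lemma~\ref{lemm:poles}(1). Conversely, suppose that $f$ has a pole $a\in\overline k$. For a sufficiently large integer $c$, this is the only pole of $f$ in $a+c\bZ$, and Lemma~\ref{lemm:poles}(2) applies.

By Lemma~\ref{lemm:cent}, the translation group $U$ is definable. An element of $U$ moves the coordinate $t$ if and only if it does not commute with $E_{n1}$. By \eqref{eqn:conj}, quantifying over these elements amounts to quantifying over the operators $D_c$ on $k(t)$. So the condition in the claim is first-order.

Now let $n\ge 3$, and put $F=k(x_2,\dots,x_{n-1})$, so that $K=F(t)$. The finite poles of $f$ lie in $\overline k$, and no two of them differ by a nonzero integer multiple of $x_2$. By Lemma~\ref{lemm:poles},
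$$
f\in k[t]\quad\Longleftrightarrow\quad f=D_{x_2}g\ \text{ for some }g\in K.
$$
This condition is Diophantine.
\end{proof}

For $\ell\in\bN$, put $P_\ell=t(t-1)\cdots(t-\ell+1)$, with $P_0=1$.

\begin{prop}
\label{prop:tools}
The following relations are definable, and they are Diophantine if $n\ge 3$:
\begin{enumerate}
\item $f\equiv g \pmod P$, for $f,g,P\in k[t]$;
\item $f(a)=b$, for $f\in k[t]$ and $a,b\in k$;
\item $\ell\in\bN$ and $P\in k^\times P_\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), use Propositions~\ref{prop:mult} and~\ref{prop:poly}. Relation (2) says that $f\equiv b\pmod{t-a}$. We claim that (3) holds if and only if $\ell\in k$, $P\in k[t]$, $P\ne 0$, and
\begin{equation}
\label{eqn:poch}
(t+1-\ell)\,P(t+1)=(t+1)\,P(t).
\end{equation}
The polynomial $P_\ell$ satisfies this equation. Conversely, let $P$ be a solution of degree $s$. Comparing the coefficients of $t^s$ in \eqref{eqn:poch} gives $\ell=s$. Then $P/P_\ell$ is invariant under $t\mapsto t+1$, so it is constant.
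\end{proof}

\begin{prop}
\label{prop:interp}
The structure $\cS(k)$ is uniformly interpretable in $\Cr_n(k)$, with the standard frame as parameters.
\end{prop}

\begin{proof}
We have defined the field $k$ and its subsemiring $\bN$. Let a pair $(\ell,f)\in\bN\times k[t]$ represent the sequence
$$
\big(f(0),\dots,f(\ell-1)\big).
$$
By Lagrange interpolation, every finite sequence is represented. Two pairs represent the same sequence if and only if they have the same $\ell$ and their polynomials are congruent modulo $P_\ell$. This relation, and the length and entry functions, are definable by Proposition~\ref{prop:tools}.
\end{proof}

\section{Elementary equivalence}
\label{sect:equiv}

Let $\sigma$ be a sentence in the language of $\cS(k)$. Proposition~\ref{prop:interp} translates it into a formula about the standard frame. Let $\sigma^*$ be the sentence, in the language of groups, stating that some $n$-frame satisfies this formula. By Proposition~\ref{prop:frame}, for every field $k$ of characteristic zero,
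\begin{equation}
\label{eqn:transl}
\cS(k)\models\sigma\quad\Longleftrightarrow\quad\Cr_n(k)\models\sigma^*.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
If $\cS(k)\equiv\cS(k')$, then $\Cr_n(k)\equiv\Cr_n(k')$ by Lemma~\ref{lemm:easy}.

Conversely, suppose that $\Cr_n(k)\equiv\Cr_m(k')$. Then $\Cr_m(k')$ contains an $n$-frame. The centralizer of its element $e_{n1}$ is nonabelian, since it contains $e_{n0}$ and $e_{01}$. Moreover $e_{n1}^2\ne 1$, since $e_{n1}$ is nontrivial and conjugate to $e_{n1}^N$. In $\PGL_2(k')$, an element whose square is nontrivial has abelian centralizer. Hence $m\ge 2$.

Suppose that $k'$ has characteristic $p>0$. The maps $x_m\mapsto x_m+f(x_1)$, with $f\in\bF_p[x_1]$, show that $\Cr_m(k')$ contains $(\bZ/p)^{2n+1}$. Containing a given finite group is a first-order property, so this contradicts Theorem~\ref{theo:finite}(2). Thus $k'$ has characteristic zero.

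Suppose that $m<n$, and let $\Cr_m(k')\subset\Cr_n(k')$ act on the first $m$ coordinates. We obtain an $n$-frame in $\Cr_n(k')$ that commutes with $\tau_n$, contrary to Proposition~\ref{prop:frame}. Hence $m\ge n$, and $m=n$ by symmetry. Now \eqref{eqn:transl} gives $\cS(k)\equiv\cS(k')$.

Finally, let $k\subseteq k'$. The interpretations in Lemma~\ref{lemm:easy} and Proposition~\ref{prop:interp} are uniform, and the standard frame lies in $\Cr_n(k)$. So both translations apply to formulas with parameters from the smaller structure. This proves the assertion about elementary inclusions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corol:fields}]
In $\cS(k)$, the map $\bN\to k$ is definable by recursion, and hence $\bQ$ is definable. One can therefore quantify over polynomials with rational coefficients in a fixed number of variables, and evaluate them.

(1) For every $r$, the existence of $r$ algebraically independent elements is expressed by a sentence of $\cS(k)$. This proves necessity. If the transcendence degrees are finite and equal, then $k\simeq k'$. If both are infinite, consider the isomorphisms between algebraically closed subfields of $k$ and $k'$ of finite transcendence degree. Extend them by the identity on $\bN$, and entrywise on sequences. They form a back-and-forth system, so $\cS(k)\equiv\cS(k')$.

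(2) Write $k$ as the fraction field of $\bQ[T_1,\dots,T_r]/(F_1,\dots,F_s)$. Let $\sigma$ state that there are $a_1,\dots,a_r$ which generate the field over $\bQ$, and whose ideal of relations is $(F_1,\dots,F_s)$. Then $\sigma^*$ is the required sentence.

(3) Since $\bN$ is a sort of $\cS(k)$, the translation \eqref{eqn:transl} reduces the theory of $(\bN,+,\cdot)$ to that of $\Cr_n(k)$. For the converse when $k=\bC$, let $k_1$ be the algebraic closure of $\bQ(T_1,T_2,\dots)$. By (1), we have $\Cr_n(\bC)\equiv\Cr_n(k_1)$. The field $k_1$ has a computable presentation, so $\cS(k_1)$ is interpretable in $(\bN,+,\cdot)$. It remains to apply Lemma~\ref{lemm:easy}.
\end{proof}

\section{Equations that detect algebraic numbers}
\label{sect:alg}

In this section $n\ge 3$. We express the evaluation of an unknown polynomial as the run of a machine with two registers, and record the run by interpolation. This is a polynomial version of G\"odel's coding by the Chinese remainder theorem. For related Diophantine definitions in polynomial rings, see \cite{Dem}.

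Fix $r\ge 1$, and let $c=(c_1,\dots,c_r)\in k^r$. A state is a pair $(\mu,\nu)\in k^2$, and the initial state is $(1,0)$. There are $r+3$ instructions:
\begin{align*}
\Phi_j(c;\mu,\nu)&=(c_j\mu,\nu)\quad(1\le j\le r), & \Phi_{r+1}(c;\mu,\nu)&=(1,\nu),\\
\Phi_{r+2}(c;\mu,\nu)&=(\mu,\nu+\mu), & \Phi_{r+3}(c;\mu,\nu)&=(\mu,\nu-\mu).
\end{align*}
After executing a word $\omega$ in the instructions, the second register holds $Q_\omega(c)$, where $Q_\omega\in\bZ[T_1,\dots,T_r]$ depends only on $\omega$. Every integer polynomial is of the form $Q_\omega$, since it can be built one signed monomial at a time.

By interpolation in $j$, there is a pair $\Phi(j;c;\mu,\nu)$ of polynomials with rational coefficients that equals $\Phi_j(c;\mu,\nu)$ for $j=1,\dots,r+3$.

\begin{prop}
\label{prop:machine}
The elements $c_1,\dots,c_r\in k$ are algebraically dependent over $\bQ$ if and only if there exist
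$$
\ell\in\bN,\qquad P\in k^\times P_\ell,\qquad b\in k^r,\qquad \varepsilon,\mu,\nu,\tilde\mu,\tilde\nu\in k[t]
$$
such that
\begin{enumerate}
\item $(\varepsilon-1)(\varepsilon-2)\cdots(\varepsilon-r-3)\equiv0\pmod P$;
\item $\big(\mu(t+1),\nu(t+1)\big)\equiv\Phi(\varepsilon;c;\mu,\nu)\pmod P$;
\item $\big(\tilde\mu(t+1),\tilde\nu(t+1)\big)\equiv\Phi(\varepsilon;b;\tilde\mu,\tilde\nu)\pmod P$;
\item $\mu(0)=\tilde\mu(0)=1$ and $\nu(0)=\tilde\nu(0)=0$;
\item $\nu(\ell)=0$ and $\tilde\nu(\ell)\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
A congruence modulo $P$ means equality at $t=0,\dots,\ell-1$. Given a solution, (1) shows that $\omega=(\varepsilon(0),\dots,\varepsilon(\ell-1))$ is a word in the instructions. By (2)--(4), the pairs $(\mu(i),\nu(i))$ and $(\tilde\mu(i),\tilde\nu(i))$, for $0\le i\le\ell$, are the successive states of $\omega$ on the inputs $c$ and $b$. By (5), we have $Q_\omega(c)=0$ and $Q_\omega(b)\ne0$. Thus $Q_\omega$ is a nonzero polynomial vanishing at $c$.

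Conversely, let $Q$ be a nonzero integer polynomial with $Q(c)=0$. Choose $b\in\bZ^r$ with $Q(b)\ne0$, and a word $\omega$, of some length $\ell$, with $Q_\omega=Q$. Let $\varepsilon$ interpolate $\omega$ at $0,\dots,\ell-1$, and let $\mu,\nu,\tilde\mu,\tilde\nu$ interpolate the two runs at $0,\dots,\ell$. Then (1)--(5) hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:eq}]
Proposition~\ref{prop:machine} involves a fixed finite number of unknowns and conditions. By Section~\ref{sect:field} and Propositions~\ref{prop:poly} and~\ref{prop:tools}, the range of each unknown and each of the conditions is Diophantine. The defining equations do not depend on $k$, and their coefficients belong to the standard frame. We let $\Sigma_r$ be the union of these systems.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corol:AE}]
Finitely many elements of $\Cr_n(k)$, together with their inverses, are defined over a finitely generated $\overline{\bQ}$-subalgebra of $k$. Specialization at a general closed point preserves any finite list of equations and inequations between them. Hence $\Cr_n(k)$ and its subgroup $\Cr_n(\overline{\bQ})$ satisfy the same existential sentences. The same holds for $k'$.

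Now consider the following sentence: for every $n$-frame, and for all $u_1,\dots,u_r$ commuting with
$$
e_{n0},\dots,e_{n,n-1}\quad\text{and}\quad e_{10},\dots,e_{n-1,0},
$$
the system $\Sigma_r(u_1,\dots,u_r;\mathbf z)$, written with this frame as coefficients, has a solution. This is a $\forall\exists$ sentence. For the standard frame, the $u_i$ range over the $\alpha_c$ with $c\in k$. By Proposition~\ref{prop:frame} and Theorem~\ref{theo:eq}, the sentence holds in $\Cr_n(k)$ if and only if $k$ has transcendence degree less than $r$. We conclude by Corollary~\ref{corol:fields}(1).
\end{proof}

\begin{rema}
The proof of Theorem~\ref{theo:eq} does not use Theorems~\ref{theo:finite} and~\ref{theo:CX}. They are needed only to eliminate the constants, and to recover the rank and the characteristic.
\end{rema}

\end{document}
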